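\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The two-dimensional KdV-KdV Boussinesq system]{A short proof of well-posedness for the two-dimensional KdV-KdV Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linares, Pilod and Saut proved that the two-dimensional ``KdV-KdV'' Boussinesq system is well-posed for curl-free data in $H^s$, $s>3/2$, on times of order $\epsilon^{-1/2}$, with a smooth flow map. We give a short elementary proof, valid for all $s>1$. It rests on a single estimate for the product of two linear waves, which follows from Plancherel's theorem and the convexity of the dispersion relation at high frequencies. A supplementary argument removes the curl-free condition.
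\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

Long surface water waves of small amplitude are modeled by the $abcd$ Boussinesq systems of \cite{BCS1}, \cite{BCL},
\begin{equation}\label{abcd}
\left\{\begin{array}{l}
(1-\epsilon b\Delta)\partial_t\eta+(1+\epsilon a\Delta)\divg\bv+\epsilon\divg(\eta\bv)=0,\\[2pt]
(1-\epsilon d\Delta)\partial_t\bv+(1+\epsilon c\Delta)\nabla\eta+\frac{\epsilon}{2}\nabla|\bv|^2=0.
\end{array}\right.
\end{equation}
The unknowns are the surface elevation $\eta$ and a horizontal velocity $\bv$, and $\epsilon$ measures both nonlinearity and dispersion. Since \eqref{abcd} is an asymptotic model, an existence theorem should say how the lifespan depends on $\epsilon$.

This paper deals with the \emph{KdV-KdV} case $b=d=0$, $a=c>0$, in the plane. Linares, Pilod and Saut \cite[Theorem 1]{LPS} solved its Cauchy problem for curl-free data in $H^s$, $s>\frac32$, on times of order $\epsilon^{-1/2}$. Their proof follows the scheme of Kenig, Ponce and Vega \cite{KPV1}. It combines a local smoothing estimate, a maximal function estimate and a family of Strichartz estimates with a fractional Leibniz rule. The maximal function and Strichartz estimates require a study of oscillatory integrals with Bessel kernels. The same scheme is applied to a related system in \cite{LPaS}.

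Later, Saut and Xu \cite{SX} reached times of order $\epsilon^{-2/3}$ for mean-zero curl-free data in $H^N$, $N\ge5$, by paradifferential symmetrization and normal forms. For rough data we know of no proof other than that of \cite{LPS}.

Our purpose is to replace all these tools by one inequality: the product of two linear waves with data in $H^s$ has its gradient in $L^2_TH^s$. The inequality reduces to a change of variables along straight lines in the frequency plane. No decay estimate, dyadic decomposition or commutator estimate is needed, and the range of exponents improves to $s>1$.

The general method is classical. Iterating in the norm ``data in $H^s$, forcing in $L^1_TH^s$'' by means of a bilinear $L^2$ estimate for free waves goes back to Klainerman and Machedon \cite{KM}. The use of the Cauchy--Schwarz inequality to prove such estimates is found in \cite{KM}, \cite{KPV2}. Bilinear smoothing for the Schr\"odinger group is due to Bourgain \cite{Bo2} and to Ozawa and Tsutsumi \cite{OT}. Closest in spirit are the works of Gr\"unrock and Herr \cite{GH} and of Molinet and Pilod \cite{MP}, where bilinear estimates improve on the scheme of \cite{KPV1} for the Zakharov--Kuznetsov equation. From \cite{LPS} we take the diagonalization and the idea of treating the frequencies below $\epsilon^{-1/2}$ without dispersion, but we use none of its results. Our contribution is Lemma \ref{level} below, which handles all interactions of linear waves uniformly in $\epsilon$.

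\subsection{Organization of the paper}

Section 2 contains the complete proof of the theorem of Linares, Pilod and Saut. Section 3 is a supplement, not used in Section 2, which extends the theorem to velocities with nonzero curl.

\subsection{Notations}

Throughout, $s>1$ and $0<\epsilon\le1$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $s$. We set $\jb{\xi}=(1+|\xi|^2)^{1/2}$. The unitary Fourier transform of $f$ is $\widehat f$, and $m(D)$ is the multiplier with symbol $m$. For scalar or vector functions, $\|f\|_{H^s}=\|\jb{\xi}^s\widehat f\,\|_{L^2}$, and $L^p_TE$ stands for $L^p(0,T;E)$. Finally,
\[
\bH^s=H^s(\R^2)\times H^s(\R^2)^2,\qquad
\cH^s=\{(\eta,\bv)\in\bH^s:\ \curl\bv=0\}.
\]

\section{The KdV-KdV Boussinesq system}

With the normalization $a=c=1$ of \cite{LPS}, the system for $\bu=(\eta,\bv)$ is
\begin{equation}\label{kdv}
\left\{\begin{array}{l}
\partial_t\eta+(1+\epsilon\Delta)\divg\bv+\epsilon\divg(\eta\bv)=0,\\[2pt]
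\partial_t\bv+(1+\epsilon\Delta)\nabla\eta+\frac{\epsilon}{2}\nabla|\bv|^2=0,
\end{array}\right.\qquad x\in\R^2.
\end{equation}
Its one-dimensional version reduces to two coupled KdV equations, see \cite{BCS2}. In two dimensions we prove the following result, which for $s>\frac32$ is that of \cite{LPS}. The spaces $Y^s_T$ are defined in \eqref{Y}.

\begin{theorem}\label{main}
Let $s>1$, $0<\epsilon\le1$ and $\bu_0\in\cH^s$. There is a time $T>0$, depending only on $s$ and $\|\bu_0\|_{H^s}$, such that, with $T_\epsilon=T\epsilon^{-1/2}$, system \eqref{kdv} has exactly one solution $\bu$ with $\bu(0)=\bu_0$ in the Banach space
\[
Y^s_{T_\epsilon}\hookrightarrow C([0,T_\epsilon];\bH^s).
\]
It satisfies $\|\bu(t)\|_{H^s}\le2\|\bu_0\|_{H^s}$ on $[0,T_\epsilon]$. For every $T'\in(0,T_\epsilon]$, the flow map is smooth from a neighborhood of $\bu_0$ in $\cH^s$ into $Y^s_{T'}$.
\end{theorem}

\begin{remark}
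A solution in $C([0,T];\cH^s)$ belongs to $Y^s_T$ precisely when its nonlinear term belongs to $L^1_TH^s$. This is the norm in which the nonlinear term is estimated in \cite{LPS}, so the solutions found there coincide with ours.
\end{remark}

\begin{remark}
The flow is constructed in \cite{LPS} for curl-free data only, which is why the neighborhood is taken in $\cH^s$. Theorem \ref{rot} gives smoothness on a full neighborhood in $\bH^s$.
\end{remark}

We first estimate the nonlinear term on two linear waves. Elements of $Y^s_T$ are superpositions of linear waves, so the same bound holds for them, and the contraction principle applies.

\subsection{Estimates for linear waves}

\subsubsection{Diagonalization}

Write \eqref{kdv} as $\partial_t\bu+A\bu+\epsilon\cN(\bu,\bu)=0$, where
\[
A\bu=(1+\epsilon\Delta)(\divg\bv,\nabla\eta),\qquad
\cN(\bu,\tilde\bu)=\big(\divg(\eta\tilde\bv),\tfrac12\nabla(\bv\cdot\tilde\bv)\big).
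\]
As $H^s(\R^2)$ is an algebra, $\cN$ is bounded from $\bH^s\times\bH^s$ to $\cH^{s-1}$. The symbol of $A$ is $-i\varphi(\xi)M(\xi)$, with
\[
\varphi(\xi)=\epsilon|\xi|^3-|\xi|,\qquad
M(\xi)=\frac1{|\xi|}\begin{pmatrix}0&\xi_1&\xi_2\\ \xi_1&0&0\\ \xi_2&0&0\end{pmatrix}.
\]
The symmetric matrix $M(\xi)$ has the eigenvalues $\pm1$ and $0$, with eigenvectors $(|\xi|,\pm\xi_1,\pm\xi_2)$ and $(0,-\xi_2,\xi_1)$. Let $\Pi_{\pm1}$ and $\Pi_0$ be the multipliers given by the corresponding orthogonal projections. Then $\cH^s$ is the kernel of $\Pi_0$, and
\begin{equation}\label{group}
S(t):=e^{-tA}=\sum_{\sigma\in\{0,\pm1\}}e^{i\sigma t\varphi(D)}\Pi_\sigma
\end{equation}
is a strongly continuous group of isometries of $\bH^s$ and of $\cH^s$. It preserves real-valued functions, since $A$ has real coefficients.

\subsubsection{The bilinear smoothing estimate}

The only dispersive estimate we need is the following.

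\begin{proposition}\label{bilinear}
For all $T>0$ and $\bff,\bg\in\cH^s$,
\begin{equation}\label{bil}
\|\cN(S(t)\bff,S(t)\bg)\|_{L^2_TH^s}\lesssim
\Big(\frac{1+T}{\epsilon}\Big)^{\frac12}\|\bff\|_{H^s}\|\bg\|_{H^s}.
\end{equation}
\end{proposition}

Given $\xi\in\R^2$ and $\sigma_1,\sigma_2$, we introduce the phase and the weight
\begin{equation}\label{phase}
\Phi(\zeta)=\sigma_1\varphi(\zeta)+\sigma_2\varphi(\xi-\zeta),\qquad
W(\zeta)=\frac{\jb{\xi}^{2s}}{\jb{\zeta}^{2s}\jb{\xi-\zeta}^{2s}}.
\end{equation}
By the triangle inequality,
\begin{equation}\label{weight}
W(\zeta)\lesssim\jb{\zeta}^{-2s}+\jb{\xi-\zeta}^{-2s},
\qquad\text{so that}\qquad\int_{\R^2}W\,d\zeta\lesssim1.
\end{equation}
Proposition \ref{bilinear} will follow from the fact that the values of $\Phi$ are well spread out.

\begin{lemma}\label{level}
Let $\xi\in\R^2$ and $\sigma_1,\sigma_2\in\{\pm1\}$. For every continuous $h:\R\to[0,\infty)$,
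\begin{equation}\label{lev}
\epsilon|\xi|^2\int_{\R^2}h(\Phi(\zeta))\,W(\zeta)\,d\zeta\lesssim\|h\|_{L^1}+\|h\|_{L^\infty}.
\end{equation}
\end{lemma}

To prove it we use a variant of the familiar monotonicity inequality for $p\mapsto|p|p$.

\begin{lemma}\label{convex}
If $p,q\in\R^2\setminus\{0\}$ and $|p|+|q|\ge2\epsilon^{-1/2}$, then
\begin{equation}\label{conv}
(\nabla\varphi(p)-\nabla\varphi(q))\cdot(p-q)\ge\epsilon(|p|+|q|)\,|p-q|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\varphi(p)=(3\epsilon|p|^2-1)p/|p|$. For fixed $|p|$ and $|q|$, both sides of \eqref{conv} are affine functions of $p\cdot q$, so it is enough to check the extreme values $p\cdot q=\pm|p||q|$. Put $\ell=|p|+|q|$. For the sign $+$, the left-hand side equals $3\epsilon\ell|p-q|^2$. For the sign $-$, we have $|p-q|=\ell$, and the left-hand side equals
\[
\big(3\epsilon(|p|^2+|q|^2)-2\big)\ell\ge\big(\tfrac32\epsilon\ell^2-2\big)\ell\ge\epsilon\ell^3.\qedhere
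\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{level}]
If $\epsilon|\xi|^2\le4$, then \eqref{lev} is immediate from \eqref{weight}. Otherwise, after a rotation, $\xi=(\lambda,0)$ with $\lambda>2\epsilon^{-1/2}$. By \eqref{weight} and the substitution $\zeta\mapsto\xi-\zeta$, which exchanges $\sigma_1$ and $\sigma_2$, we may replace $W$ by $\jb{\zeta}^{-2s}$. Reflecting $h$ if necessary, we may take $\sigma_1=1$. We discard the null set $\{\zeta_2=0\}$, off which $\Phi$ is smooth, and note that $|\zeta|+|\xi-\zeta|\ge\lambda$.

\smallskip
\noindent\emph{(i) The case $\sigma_2=-1$.} We integrate along lines parallel to $\xi$. Here $\Phi(\zeta)=\varphi(\zeta)-\varphi(\zeta-\xi)$, and \eqref{conv} with $p=\zeta$, $q=\zeta-\xi$ gives $\partial_{\zeta_1}\Phi\ge\epsilon\lambda^2$. Taking $\Phi$ as a variable in place of $\zeta_1$, we get
\[
\int_{\R^2}\frac{h(\Phi)}{\jb{\zeta}^{2s}}\,d\zeta
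\le\int_\R\Big(\int_\R h(\Phi)\,d\zeta_1\Big)\frac{d\zeta_2}{\jb{\zeta_2}^{2s}}
\lesssim\frac{\|h\|_{L^1}}{\epsilon\lambda^2}.
\]

\noindent\emph{(ii) The case $\sigma_2=1$.} We integrate along rays issued from $\xi/2$. Write $\zeta=\frac\xi2+r\omega$ with $\omega=(\cos\theta,\sin\theta)$, and take $p=\zeta$, $q=\xi-\zeta$. Then $p-q=2r\omega$, and \eqref{conv} gives
\[
\partial_r\Phi=(\nabla\varphi(p)-\nabla\varphi(q))\cdot\omega\ge2\epsilon\lambda r.
\]
Moreover $|\zeta|\ge\frac\lambda2|\sin\theta|$, the length of the component of $\zeta$ orthogonal to $\omega$. Taking $\Phi$ as a variable in place of $r$, we get
\begin{align*}
\int_{\R^2}\frac{h(\Phi)}{\jb{\zeta}^{2s}}\,d\zeta
&\le\int_0^{2\pi}\Big(\int_0^\infty h(\Phi)\,r\,dr\Big)\frac{d\theta}{\jb{\frac\lambda2\sin\theta}^{2s}}\\
&\le\frac{\|h\|_{L^1}}{2\epsilon\lambda}\cdot4\int_0^{\pi/2}\frac{d\theta}{\jb{\lambda\theta/\pi}^{2s}}
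\lesssim\frac{\|h\|_{L^1}}{\epsilon\lambda^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Since $\Pi_0\bff=\Pi_0\bg=0$, formula \eqref{group} shows that each component of $\cN(S(t)\bff,S(t)\bg)$ is a fixed linear combination of terms
\[
\partial_{x_j}\big(e^{i\sigma_1t\varphi(D)}f\cdot e^{i\sigma_2t\varphi(D)}g\big),\qquad\sigma_1,\sigma_2\in\{\pm1\},
\]
where $f$ and $g$ are components of $\Pi_{\sigma_1}\bff$ and $\Pi_{\sigma_2}\bg$. The Fourier transform of such a term is $\frac{i\xi_j}{2\pi}F(\xi,t)$, with
\[
F(\xi,t)=\int_{\R^2}e^{it\Phi(\zeta)}\widehat f(\zeta)\,\widehat g(\xi-\zeta)\,d\zeta.
\]
Let $\psi$ be a unit vector of $L^2(0,T)$, and set $h(\tau)=\big|\int_0^Te^{it\tau}\psi(t)\,dt\big|^2$. Then $\|h\|_{L^\infty}\le T$, and $\|h\|_{L^1}=2\pi$ by Plancherel's theorem. Let $G=|\jb{\cdot}^s\widehat f\,|^2*|\jb{\cdot}^s\widehat g\,|^2$. For fixed $\xi$, Fubini's theorem, the Cauchy--Schwarz inequality in $\zeta$ and Lemma \ref{level} yield
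\[
|\xi|^2\jb{\xi}^{2s}\Big|\int_0^TF(\xi,t)\psi(t)\,dt\Big|^2
\le G(\xi)\,|\xi|^2\int_{\R^2}h(\Phi)\,W\,d\zeta
\lesssim\frac{1+T}{\epsilon}\,G(\xi).
\]
Take the supremum over $\psi$ and then integrate in $\xi$. Since $\int G\,d\xi=\|f\|_{H^s}^2\|g\|_{H^s}^2$, this gives \eqref{bil}.
\end{proof}

\subsection{The nonlinear Cauchy problem}

A function $\bu\in C([0,T];\bH^s)$ solves \eqref{kdv} in the sense of distributions, with $\bu(0)=\bff$, if and only if
\begin{equation}\label{duhamel}
\bu=S(\cdot)\bff-B(\bu,\bu),\qquad
B(\bu,\tilde\bu)(t):=\epsilon\int_0^tS(t-t')\cN(\bu,\tilde\bu)(t')\,dt'.
\end{equation}
Let $Y^s_T$ be the space of functions $\bu(t)=S(t)\bz(t)$ with $\bz\in W^{1,1}(0,T;\cH^s)$, normed by
\begin{equation}\label{Y}
\|\bu\|_{Y^s_T}=\|\bz(0)\|_{H^s}+\|\bz'\|_{L^1_TH^s}.
\end{equation}
It is isometric to $\cH^s\times L^1_T\cH^s$, hence complete. Three properties are clear from the definition:
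\begin{itemize}
\item[(P1)] each $\bu\in Y^s_T$ is continuous in $\bH^s$, and $\sup_t\|\bu(t)\|_{H^s}\le\|\bu\|_{Y^s_T}$;
\item[(P2)] $\|S(\cdot)\bff\|_{Y^s_T}=\|\bff\|_{H^s}$ for $\bff\in\cH^s$;
\item[(P3)] $\|\bu(t_0+\cdot)\|_{Y^s_\delta}\le\|\bu\|_{Y^s_T}$ whenever $[t_0,t_0+\delta]\subset[0,T]$.
\end{itemize}

\begin{proposition}\label{transfer}
There is $C_0=C_0(s)$ such that, for all $T>0$ and $\bu,\tilde\bu\in Y^s_T$,
\begin{equation}\label{B}
\|B(\bu,\tilde\bu)\|_{Y^s_T}\le\kappa(T)\|\bu\|_{Y^s_T}\|\tilde\bu\|_{Y^s_T},
\qquad\kappa(T):=C_0\sqrt{\epsilon T(1+T)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $0$. Put $\bff(0)=\bz(0)$ and $\bff(t)=\bz'(t)$ for $t>0$. Then
\[
\bu(t)=\int_{[0,t]}S(t)\bff(t_1)\,d\mu(t_1),\qquad
\|\bu\|_{Y^s_T}=\int_{[0,T]}\|\bff\|_{H^s}\,d\mu.
\]
Represent $\tilde\bu$ by a function $\bg$ in the same way. By bilinearity and Minkowski's inequality,
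\[
\|\cN(\bu,\tilde\bu)\|_{L^2_TH^s}\le
\iint_{[0,T]^2}\|\cN(S(\cdot)\bff(t_1),S(\cdot)\bg(t_2))\|_{L^2_TH^s}\,d\mu(t_1)\,d\mu(t_2).
\]
By \eqref{bil}, this is $\lesssim\epsilon^{-1/2}(1+T)^{1/2}\|\bu\|_{Y^s_T}\|\tilde\bu\|_{Y^s_T}$. As the values of $\cN$ are curl-free, $B(\bu,\tilde\bu)$ belongs to $Y^s_T$, and \eqref{B} follows from
\[
\|B(\bu,\tilde\bu)\|_{Y^s_T}=\epsilon\|\cN(\bu,\tilde\bu)\|_{L^1_TH^s}
\le\epsilon\sqrt T\,\|\cN(\bu,\tilde\bu)\|_{L^2_TH^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R=1+\|\bu_0\|_{H^s}$, and choose $T\in(0,1]$ such that $C_0\sqrt{2T}\le1/(8R)$. For $T_\epsilon=T\epsilon^{-1/2}$ we have
\[
\kappa(T_\epsilon)=C_0\big(\epsilon^{1/2}T+T^2\big)^{1/2}\le\frac1{8R}.
\]
Write $Y=Y^s_{T_\epsilon}$ and $\Omega=\{\bff\in\cH^s:\|\bff\|_{H^s}<R\}$.

\smallskip
\noindent\emph{(i) Existence.} Let $\bff\in\Omega$. By (P2) and \eqref{B}, the map $\bu\mapsto S(\cdot)\bff-B(\bu,\bu)$ sends the closed ball of radius $2R$ of $Y$ into the ball of radius $\frac32R$, with Lipschitz constant at most $\frac12$. Its fixed point solves \eqref{duhamel} and satisfies $\|\bu\|_Y\le\|\bff\|_{H^s}+\frac14\|\bu\|_Y$. With (P1), this gives the stated bound.

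\smallskip
\noindent\emph{(ii) Uniqueness.} Let $\bu,\tilde\bu\in Y$ be two solutions, of any size, which agree at a time $t_0$. Apply \eqref{duhamel} and \eqref{B} on $[t_0,t_0+\delta]\subset[0,T_\epsilon]$. By (P3),
\[
\|(\bu-\tilde\bu)(t_0+\cdot)\|_{Y^s_\delta}\le
\kappa(\delta)\big(\|\bu\|_Y+\|\tilde\bu\|_Y\big)\|(\bu-\tilde\bu)(t_0+\cdot)\|_{Y^s_\delta}.
\]
Hence $\bu=\tilde\bu$ on $[t_0,t_0+\delta]$ if $\delta$ is below a threshold independent of $t_0$. Starting from $t_0=0$, finitely many steps cover $[0,T_\epsilon]$.

\smallskip
\noindent\emph{(iii) Smoothness of the flow.} The map $P(\bu)=\bu+B(\bu,\bu)$ is a continuous polynomial on $Y$, and $\|P'(\bu)-I\|\le\frac12$ on the open ball of radius $2R$. Thus $P$ is injective on this ball and, by the inverse function theorem, is a smooth diffeomorphism of it onto an open set. By (i), the flow map on $\Omega$ is $\bff\mapsto P^{-1}(S(\cdot)\bff)$, which is smooth. Finally, restriction from $Y$ to $Y^s_{T'}$ is linear and bounded by (P3).
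\end{proof}

\section{The KdV-KdV system without the curl-free condition}

For general data the component $\Pi_0\bu$ is constant in time, so it does not disperse. The new interactions that it creates either behave as in Lemma \ref{level} or are nonresonant. To exploit this we use the spaces of Bourgain \cite{Bo1}. Let $Z^s_T$ be the Banach space of functions $\bu(t)=S(t)\bz(t)$, with $\bz\in C([0,T];\bH^s)$, for which
\[
\|\bu\|_{Z^s_T}=\sup_{0\le t\le T}\|\bz(t)\|_{H^s}
+T^{\frac16}\Big(\iint_{[0,T]^2}\frac{\|\bz(t)-\bz(t')\|_{H^s}^2}{|t-t'|^{7/3}}\,dt\,dt'\Big)^{\frac12}<\infty.
\]

\begin{theorem}\label{rot}
Theorem \ref{main} remains true with $\bH^s$ and $Z^s$ in place of $\cH^s$ and $Y^s$.
\end{theorem}

We recall two standard facts on functions of one variable with values in a Hilbert space. First, the space $H^{2/3}(0,1)$ of restrictions of elements of $H^{2/3}(\R)$ embeds in $C([0,1])$ and is characterized by the double integral above, see \cite[Chapter 1]{LM}. By scaling, $\|\bu\|_{Z^s_T}$ is therefore equivalent to $\|\bz(T\cdot)\|_{H^{2/3}(0,1;\bH^s)}$, uniformly in $T$. Second, by \cite[Lemma 2.1]{GTV},
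\begin{equation}\label{primitive}
\Big\|\int_0^tF(t')\,dt'\Big\|_{H^{2/3}(0,1)}\lesssim\|F\|_{H^{-1/3}(\R)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rot}]
The proof of Theorem \ref{main} used only completeness, (P1)--(P3) and \eqref{B}. Properties (P1)--(P3) are clear for $Z^s_T$ and data in $\bH^s$, so it remains to prove \eqref{B} in $Z^s_T$.

For $\bU$ defined on $\R^2\times\R$, with space-time Fourier transform $\mathcal F\bU$, set
\[
\|\bU\|_\beta^2:=\|S(-Tt)\bU(t)\|^2_{H^\beta(\R;\bH^s)}
=\sum_{\sigma\in\{0,\pm1\}}\big\|\jb{\xi}^s\jb{\tau-\sigma T\varphi(\xi)}^\beta\mathcal F\Pi_\sigma\bU\big\|_{L^2}^2.
\]
Extend $\bu(T\cdot)$ from $[0,1]$ to a function $\bU$ with $\|\bU\|_{2/3}\lesssim\|\bu\|_{Z^s_T}$, and do the same for $\tilde\bu$. We have
\begin{equation}\label{BZ}
\|B(\bu,\tilde\bu)\|_{Z^s_T}\lesssim\epsilon T\|\cN(\bU,\tilde\bU)\|_{-1/3}
\lesssim\epsilon T\sqrt K\,\|\bU\|_{2/3}\|\tilde\bU\|_{2/3},
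\end{equation}
where, in the notation \eqref{phase},
\[
K=\sup\ \frac{|\xi|^2}{\jb{\tau\pm T\varphi(\xi)}^{2/3}}\int_{\R^2}\frac{W(\zeta)\,d\zeta}{\jb{\tau-T\Phi(\zeta)}^{4/3}},
\]
the supremum being over $\xi$, $\tau$, the sign $\pm$ and $\sigma_1,\sigma_2\in\{0,\pm1\}$. Indeed, the first inequality in \eqref{BZ} is \eqref{primitive}. For the second, recall that $\Pi_0\cN=0$, apply the Cauchy--Schwarz inequality to the convolutions that make up $\mathcal F\cN(\Pi_{\sigma_1}\bU,\Pi_{\sigma_2}\tilde\bU)$, and use $\jb{\cdot}^{-4/3}*\jb{\cdot}^{-4/3}\lesssim\jb{\cdot}^{-4/3}$ on $\R$. Estimate \eqref{B} is thus reduced to
\begin{equation}\label{K}
K\lesssim\epsilon^{-1}(1+T^{-1}).
\end{equation}

If $\epsilon|\xi|^2\le4$, the required bound follows from \eqref{weight}. If $\sigma_1\sigma_2\ne0$, it follows from Lemma \ref{level} with $h(y)=\jb{\tau-Ty}^{-4/3}$. Suppose then that $\lambda=|\xi|>2\epsilon^{-1/2}$ and $\sigma_1\sigma_2=0$. In this case $\Phi=\sigma(\epsilon r^3-r)$, where $\sigma\in\{0,\pm1\}$ and $r$ is one of $|\zeta|$, $|\xi-\zeta|$. We split the integral in two.

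\smallskip
\noindent\emph{(i) The region where $\sigma\neq0$ and $r\ge\lambda/2$.} Here $|\partial_r\Phi|=3\epsilon r^2-1\ge\frac12\epsilon\lambda^2$. Any circle consists of four graphs of slope at most one over a coordinate axis, so by \eqref{weight} the arc length integral of $W$ over it is $\lesssim1$. In polar coordinates, the contribution of this region is therefore
\[
\lesssim\lambda^2\int_{\lambda/2}^\infty\jb{\tau-T\Phi}^{-4/3}\,dr\lesssim(\epsilon T)^{-1}.
\]

\noindent\emph{(ii) The remaining region.} Since $\lambda\le\frac14\epsilon\lambda^3$, we have here $|\Phi|\le\frac14\epsilon\lambda^3$, whereas $\varphi(\xi)\ge\frac34\epsilon\lambda^3$. Hence
\[
\jb{\tau\pm T\varphi(\xi)}\jb{\tau-T\Phi}\ge T|\Phi\pm\varphi(\xi)|\ge\tfrac12\epsilon T\lambda^3.
\]
By \eqref{weight}, the contribution is $\lesssim\lambda^2(\epsilon T\lambda^3)^{-2/3}=(\epsilon T)^{-2/3}\le\epsilon^{-1}(1+T^{-1})$. This proves \eqref{K}.
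\end{proof}

\section{Final comments}

In Proposition \ref{bilinear}, both the condition $s>1$ and the growth in $T$ come only from the output frequencies $|\xi|\le2\epsilon^{-1/2}$, where we used no dispersion. At the other frequencies the proof of Lemma \ref{level} needs only $s>\frac12$, and their contribution to $\kappa(T)$ is $O(\sqrt{\epsilon T})$, which stays small up to times of order $1/\epsilon$. Any improvement of the lifespan by this method must therefore come from the frequencies $|\xi|\lesssim\epsilon^{-1/2}$. These are the ones treated by normal forms in \cite{SX} for smoother data.

\end{document}
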